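\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand\gr{\operatorname{Gr}}
\newcommand\res{\operatorname{Res}}
\newcommand\M{{\mathcal M}^g_\infty}
\newcommand\K{{\mathcal K}}
\newcommand\C{{\mathcal C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\eps{\varepsilon}
\newcommand\cf[1]{\langle z^{#1}\rangle}

\begin{document}

\title[Two equations for the moduli of pointed curves]
{Two equations for the moduli of pointed curves\\ in the infinite Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
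Mu\~noz Porras and Plaza Mart\'{\i}n characterized the $\tau$-functions of pointed integral curves of genus $g$ by the KP hierarchy, a trilinear hierarchy and a linear equation. We prove that the linear equation and a single trilinear equation, of order $g+1$, imply all the others, including the KP hierarchy. The result holds over every Noetherian ring. For $g\geq1$, equations of degree at most two cannot suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}1
\tableofcontents

\section{Introduction}

Let $\M$ be the moduli space of triples $(C,p,z)$, where $C$ is a complete integral curve of arithmetic genus $g$, $p$ is a smooth point and $z$ is a formal parameter at $p$. A triple determines the subspace $H^0(C-p,{\mathcal O}_C)$ of $V=k((z))$, and this subspace has a $\tau$-function. One obtains closed immersions:
$$\M\hookrightarrow\gr^{1-g}(V)\hookrightarrow{\mathbb P}^\infty$$
Mu\~noz Porras and Plaza Mart\'{\i}n (\cite{MP}, Theorem 6.9 and Corollary 6.10) showed that the rational points of $\M$ are the solutions of three systems: the KP hierarchy, a trilinear residue identity, which is a second infinite hierarchy, and a linear residue identity.

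Our purpose is to prove that the KP hierarchy can be removed altogether, and that only the first equation of the trilinear hierarchy is needed. The main result (Theorem \ref{main}) says that a non-zero formal series $\tau$ is the $\tau$-function of a point of $\M$ if and only if:
$$\left\{\begin{aligned}
&\res_{z=0}\ \exp\Big(\sum_{i>0}t_iz^{-i}\Big)\,\tau(t-[z])\,z^{g-2}dz=0\\
&\res_{z=0}\ \tau(t+[z])\,\tau(t'+[z])\,\tau(t+t'-[z])\,\frac{dz}{z^{g+2}}=0
\end{aligned}\right.$$
Here $[z]=(z,z^2/2,z^3/3,\dots)$. The first equation is the linear identity of \cite{MP}. The second is a functional-differential equation of order $g+1$, with derivatives in $t_1,\dots,t_{g+1}$ only. No convergence, periodicity or general position is assumed, and singular curves and Weierstrass points are included. Written with symmetric functions, both equations have integer coefficients, and we prove the theorem over every Noetherian ring. It therefore covers all characteristics and all infinitesimal deformations.

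This is analogous to the passage from the whole KP hierarchy to finitely many equations (\cite{AD}), and then to one (\cite{Sh}), in the characterization of Jacobian theta functions. Our trilinear equation is itself of a known kind. It is a confluent form of the addition formula of Buchstaber and Krichever (\cite{BK1,BK2}; see also \cite{BLe}), and in genus one it becomes the Frobenius--Stickelberger equation, whose solutions in one variable are studied in \cite{BP}. Converse statements in higher genus were proved by Grushevsky \cite{G}, Pareschi--Popa \cite{PP} and Gulbrandsen--Lahoz \cite{GL1}. These start from the theta function of an abelian variety and assume a general position condition, which in the confluent case excludes Weierstrass points (\cite{GL2}). The Krichever morphism has been studied further by Polishchuk \cite{Po} and Badulin--Levashev \cite{BL}, who work inside the Grassmannian. In our setting neither an abelian variety nor a point of the Grassmannian is given in advance.

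The plan is the following. In \S2 we recall $\tau$-functions over a ring and introduce the equations. In \S3 we show that the homogeneous solutions are the Schur functions of numerical semigroups. Their infinitesimal deformations are studied in \S4. The main theorem is deduced in \S5. There we also determine the KP $\tau$-functions that satisfy the trilinear equation alone (Theorem \ref{kponly}), and show that the degree three is optimal (Proposition \ref{trisecant}).

\section{$\tau$-functions and Residue Identities}

\subsection{The formal group $\Gamma_-$}

All rings are commutative. We write $\cf m f$ for the coefficient of $z^m$ in $f$, and $\res f=\cf{-1}f$. Let $\Lambda_R=R[h_1,h_2,\dots]$ be the ring of symmetric functions over a ring $R$, where $h_i$ has weight $i$. ``Homogeneous'' always refers to the weight. We denote by $e_n$, $p_n$ and $\chi_\lambda$ the elementary functions, the power sums and the Schur functions, and by $f^\perp$ the adjoint of multiplication by $f$ (\cite{Mc}, I.5).

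The completion $\widehat\Lambda_R$ for the weight is the ring of the formal group $\Gamma_-$ of \cite{MP}. A point $t$ of $\Gamma_-$ is a series:
$$E(t,z)=\sum_{i\geq0}h_i(t)z^{-i}$$
We write the group law additively, $E(t+t',z)=E(t,z)E(t',z)$, and denote by $[x]$ the point $(1-x/z)^{-1}$. One has:
$$f(t+[z])=\sum_jz^jh_j^\perp f,\qquad f(t-[z])=\sum_j(-z)^je_j^\perp f$$
The operators $\partial_n=p_n^\perp$ are invariant derivations, with $\partial_nE=z^{-n}E$ and $\partial_1=h_1^\perp=e_1^\perp$. The part of $f(t+v)$ which is linear in the $h_n(v)$ is $\sum h_n(v)\partial_nf(t)$. The functions $p_n$ are additive, and $p_n([z])=z^n$. Over $\mathbb Q$ the coordinates $t_n=p_n/n$ give the notation of the Introduction, and $\partial_n=\partial/\partial t_n$.

For $f\in\Lambda_R$ we shall use the implication:
\begin{equation}\label{affine}
f(t-[z])-f(t)\in R[z]\quad\Longrightarrow\quad f\in R+\sum_nR\,p_n
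\end{equation}
Indeed, after adding a combination of the $p_n$ to $f$, the difference is zero. Then $f$ is orthogonal to the ideal $(e_1,e_2,\dots)$, and so it is constant.

\subsection{The equations}

Fix $g\geq0$ and identify $\chi_\lambda$ with:
$$z^{a_1}\wedge z^{a_2}\wedge\cdots,\qquad a_i=\lambda_i-i+1-g$$
We then say that a series $\tau=\sum\Omega_\lambda\chi_\lambda\in\widehat\Lambda_R$ is \emph{read in genus $g$}. Its Baker--Akhiezer functions, without denominators, are:
$$\Psi(t)=z^{-g}E(t,z)^{-1}\tau(t+[z]),\qquad\Psi^*(t)=z^{g-2}E(t,z)\,\tau(t-[z])$$
The boson--fermion correspondence is valid over $\Z$ (\cite{DJKM}; \cite{Mc}, I.5, Example 29). It says that, for $f\in R((z))$, the series $\res f\Psi$ is the contraction of $\tau$ with the linear form $\res(f\cdot{})$, and that:
$$\res f\Psi^*=f\wedge\tau\qquad\text{(read in genus $g-1$)}$$
Consider the identities:
\begin{gather}
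\res\Psi(t)\Psi^*(t')=0\tag{KP}\\
\res\Psi^*(t)=0\tag{L}\\
\res\Psi(t)\Psi(t')\Psi^*(t'')=0\tag{TH}
\end{gather}

Call $\tau$ \emph{unimodular} if the $\Omega_\lambda$ generate the unit ideal. The identity (KP) is the system of Pl\"ucker relations. Thus a unimodular series satisfies it if and only if it is the $\tau$-function (the series of Pl\"ucker coordinates) of an $R$-valued point $U\subset R((z))$ of $\gr^{1-g}(V)$. In that case $U=\{f\mid f\wedge\tau=0\}$, and $U$ is spanned by the coefficients of $\Psi(t)$ as a series in $t$. Hence (L) means $1\in U$, and (TH) means $U\cdot U\subseteq U$. The Krichever morphism identifies $\M$ with the closed subscheme of those $U$ which are subalgebras (\cite{MP}, Theorems 6.4 and 6.5; see \cite{BL}, Theorem 4.4.9, for an arbitrary base ring). So the $\tau$-functions of points of $\M(R)$ are the unimodular solutions of (KP), (L) and (TH).

Put $t''=t+t'+y$ in (TH). The coefficient of a monomial of weight $n$ in $y$ is an equation of order at most $g+1+n$, so (TH) is an infinite hierarchy. We keep only its first member, obtained for $y=0$.

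\begin{defn}
The trilinear equation of genus $g$ is:
\begin{equation}
\cf{g+1}\ \tau(t+[z])\,\tau(t'+[z])\,\tau(t+t'-[z])=0\tag{T}
\end{equation}
\end{defn}

\begin{exam}
For $g=1$ and the Weierstrass function $\sigma(t_1)$, (T) reads:
$$\big(\zeta(x)+\zeta(y)-\zeta(x+y)\big)^2=\wp(x)+\wp(y)+\wp(x+y)$$
\end{exam}

We shall view (T) as a linear relation among $g+2$ functions of $t$. Define:
$$H_m(t,v)=\cf m\,\tau(t+[z])\tau(t+v-[z]),\qquad
Q_n=\tau\,\partial_1\partial_n\tau-\partial_1\tau\,\partial_n\tau\quad(n\geq1)$$
Then (T) becomes:
\begin{equation}\label{relation}
\sum_{m=0}^{g+1}(h_{g+1-m}^\perp\tau)(v)\,H_m(t,v)=0
\end{equation}
Note that $H_0(t,0)=\tau^2$ and $H_1(t,0)=0$. In the coordinates $v_n=h_n(v)$, the linear part of $H_1$ is $-\sum v_nQ_n(t)$.

\subsection{A criterion for decomposability}

For a Laurent polynomial $a=\sum_{n\neq0}a_nz^n$, set $J(a)=\sum_{n>0}(a_{-n}\partial_n+a_np_n)$. The formula for $\Psi^*$ gives:
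\begin{equation}\label{heis}
J(a)(f\wedge\tau)=af\wedge\tau+f\wedge J(a)\tau
\end{equation}

\begin{lem}\label{decomp}
Let $(R,\m)$ be an Artinian local ring, let $\tau\in\Lambda_R$ be a unimodular polynomial, and put $K=\{f\in R[z^{\pm1}]\mid f\wedge\tau=0\}$. Let $S\subseteq\Z_{\geq0}$ have a complement of $g$ elements. Assume that for each $s\in S$ there is $f_s\in K$ with $f_s\equiv z^{-s}$ modulo $\m$. Then $K=\bigoplus_{s\in S}Rf_s$, and $\tau$ is the $\tau$-function of $K$.
\end{lem}

\begin{proof}
For large $M$ one has $\tau=\eta\wedge z^{-M}\wedge z^{-M-1}\wedge\cdots$, where $\eta$ has degree $M-g$ in the exterior algebra of $R[z^{\pm1}]/z^{-M}R[z^{-1}]$. The $M-g$ vectors $f_s$ with $s<M$ are part of a basis of this module, and $f_s\wedge\eta=0$. Hence $\eta$ is their product times a unit. Therefore $K$ is the free direct summand spanned by them and by $z^{-M}R[z^{-1}]$, and $\tau$ is its $\tau$-function. The $f_s$, $s\in S$, form a basis of $K/\m K$, and so of $K$, since $\m$ is nilpotent.
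\end{proof}

\section{Homogeneous Solutions}

In this section $k$ is a field. We denote by $\K$ the field of fractions of $\Lambda_k$, and by $\C\subset\K$ the subfield killed by $\partial_1$. We first deduce from (T) that all but $g$ of the flows leave $\partial_1\tau/\tau$ fixed. Then we use (L) to recover the ring of the curve from these flows. That stationary flows produce this ring is a familiar idea for solutions of the KP hierarchy (\cite{Mu}).

\subsection{Stationary flows}

\begin{lem}\label{nonzero}
If $\tau\in\Lambda_k$, read in genus $g\geq0$, satisfies {\rm(L)} and $h_g^\perp\tau=0$, then $\tau=0$.
\end{lem}

\begin{proof}
We use induction on $g$; the case $g=0$ is trivial. The identity $(1-x/z)E(t+[x],z)=E(t,z)$ yields:
$$h_g^\perp(z^a\wedge\tau)-h_{g-1}^\perp(z^{a-1}\wedge\tau)=z^a\wedge h_g^\perp\tau=0$$
Suppose that $z^a\wedge\tau=0$, and put $\rho=z^{a-1}\wedge\tau$. Then $h_{g-1}^\perp\rho=0$ and $1\wedge\rho=-z^{a-1}\wedge1\wedge\tau=0$, so $\rho=0$ by induction. Starting from (L), we get $z^a\wedge\tau=0$ for all $a\leq0$. Any $\chi_\lambda$ occurring in $\tau$ then has $a_i\geq1-i$, that is, $\lambda_i\geq g\geq1$, for every $i$. No partition has this property.
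\end{proof}

For the rest of the section, $\tau\neq0$ is a homogeneous solution of (L) and (T), of weight $d$. The part of \eqref{relation} of weight $d-g-1$ in $v$ is $(h_{g+1}^\perp\tau)(v)\,\tau(t)^2$, so $h_{g+1}^\perp\tau=0$. Fix any $M>d+g$. By Lemma \ref{nonzero} we can define:
$$w_m=\frac{(h_{g+1-m}^\perp\tau)(v)}{(h_g^\perp\tau)(v)}\in k(v_1,\dots,v_M)\qquad(2\leq m\leq g+1)$$
Let $B$ be the $k$-algebra generated by $v_1,\dots,v_M$ and the $w_m$. Since $w_m$ has weight $m-1>0$, it is a positively graded domain of dimension $M$. Let $\n$ be its homogeneous maximal ideal. In $\Lambda_k\otimes B$ we have:
\begin{equation}\label{relB}
H_1+\sum_{m=2}^{g+1}w_mH_m=0
\end{equation}
Finally, put:
$$S=\{0\}\cup\{s>0\mid Q_s=0\}$$
and call the positive integers outside $S$ \emph{gaps}. They are all at most $d$.

In the next proof we differentiate \eqref{relB} at the point where it becomes trivial. This device is used for multisecants of Kummer varieties in \cite{G}, Theorem 3, following Gunning.

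\begin{lem}\label{count}
There are at most $g$ gaps. If there are exactly $g$, then $B$ is the polynomial ring in the $w_m$ and the $v_s$ with $s\in S$, $0<s\leq M$.
\end{lem}

\begin{proof}
Modulo $\n^2$, the part of \eqref{relB} of weight $n$ in $B$ reads $v_nQ_n(t)\equiv w_{n+1}H_{n+1}(t,0)$, where the right side is zero for $n>g$. So if $n$ is a gap, $v_n$ lies in the span of the $w_m$ modulo $\n^2$. Hence the $g$ elements $w_m$ and the $v_s$ with $s\in S$ generate $B$. Since $\dim B=M$, both assertions follow.
\end{proof}

\subsection{An index bound}

The substitution $G\mapsto G(t-[z])$ extends to a homomorphism $\K\to\K[[z]]$ which commutes with $\partial_1$. In particular:
\begin{equation}\label{const}
G\in\C\quad\Longrightarrow\quad G(t-[z])\in G+z^2\,\C[[z]]
\end{equation}
Put $\omega_0=z^{g-2}\tau(t-[z])$, so that $\Psi^*=E\omega_0$, and consider the $\C$-vector space:
$$W=\{\phi\in\C((z))\mid\ \phi\,\omega_0\in\K[z^{\pm1}]\ \text{ and }\ \res E\cdot(\phi\,\omega_0)=0\}$$
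It contains $z^{-M}\C[z^{-1}]$, because $\omega_0$ has degree at most $d+g-2$ in $z$.

\begin{lem}\label{index}
One has $\dim_\C\big(W/z^{-M}\C[z^{-1}]\big)\leq M-g$.
\end{lem}

\begin{proof}
Let $\phi_1,\dots,\phi_r\in W$ be independent in this quotient. The rank of a matrix does not change under field extension, so they are $\K$-independent modulo $P=z^{-M}\K[z^{-1}]$.

Set $\omega_j=(\partial_1+z^{-1})^j\omega_0$ for $j\geq0$. This is a Laurent polynomial of order exactly $g-2-j$ and of degree at most $d+g-2$. The products $\phi_i\omega_j=(\partial_1+z^{-1})^j(\phi_i\omega_0)$ are Laurent polynomials whose degrees are bounded above independently of $j$. Applying $\partial_1^j$ to the equation defining $W$ gives $\res E\cdot(\phi_i\omega_j)=0$. By the bound on degrees, we may replace $E$ in all these equations by one truncation $E_e=\sum_{i\leq e}h_iz^{-i}$ with $e>d$. Thus the subspace:
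$$P'=P+\sum_i\K E_e\phi_i\subset\K((z))$$
is orthogonal to every $\omega_j$ for the residue pairing. A non-zero series of order $a\geq1-g$ pairs non-trivially with $\omega_{a+g-1}$. Hence $P'$ injects into $\K((z))/z^{1-g}\K[[z]]$, where $P$ has codimension $M-g$.

It remains to see that $\dim P'/P=r$. The generic polynomial $z^eE_e$ is irreducible over $\K$, so $E_e$ is prime to $\omega_0$ in $\K[z^{\pm1}]$. Suppose $E_e\phi=q\in P$ for a $\K$-combination $\phi$ of the $\phi_i$. From $E_e\cdot(\phi\omega_0)=q\omega_0$ we see that $E_e$ divides $q$. Then $\phi$ is a Laurent polynomial of the same degree as $q$, so $\phi\in P$ and the combination is trivial.
\end{proof}

\begin{thm}\label{homog}
Let $\tau\neq0$ be a homogeneous solution of {\rm(L)} and {\rm(T)} over $k$. Then:
\begin{enumerate}
\item $S$ is a semigroup with exactly $g$ gaps, $\tau$ is a multiple of the Schur function $\bigwedge_{s\in S}z^{-s}$, and $\partial_s\tau=0$ for all positive $s\in S$;
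\item $W=\bigoplus_{s\in S}\C z^{-s}$;
\item if $G\in\C$ and $G\tau\in\Lambda_k$, then $G\in\Lambda_k$.
\end{enumerate}
\end{thm}

\begin{proof}
For positive $s\in S$, the function $G_s=\partial_s\tau/\tau$ lies in $\C$, because $\tau^2\partial_1G_s=Q_s$. Applying $\partial_s$ to (L) and using \eqref{const}, we find:
$$\phi_s=z^{-s}+G_s(t-[z])-G_s(t)\in W,\qquad\phi_s\equiv z^{-s}\pmod{z^2}$$
Also $\phi_0=1\in W$, and $\phi_s=z^{-s}$ for $s\geq M$. By Lemma \ref{count}, at least $M-g$ elements of $S$ are smaller than $M$. Lemma \ref{index} now shows that there are exactly $g$ gaps and that the $\phi_s$ form a basis of $W$. In particular, $\cf1\phi=0$ for every $\phi\in W$.

Let $G$ be as in (3). For large $n$ we have $z^{-n}\wedge(G\tau)=0$, that is, $z^{-n}G(t-[z])\in W$. Hence $\cf{n+1}G(t-[z])=0$, and so $G(t-[z])\in\K[z]$. Write $G=a/b$ in lowest terms. Translation by $-[z]$ is an automorphism of $\Lambda_k[z]$, so $a(t-[z])$ and $b(t-[z])$ are coprime there, and also in $\K[z]$. It follows that $b(t-[z])$ does not depend on $z$. Then all $e_j^\perp b$ with $j>0$ vanish, and $b$ is constant. This proves (3).

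By (3), $G_s$ is a polynomial of weight $-s$, so $G_s=0$. Thus $\phi_s=z^{-s}$, which proves (2) and gives $z^{-s}\wedge\tau=0$. By Lemma \ref{decomp}, $\tau$ is the $\tau$-function of $K=\bigoplus kz^{-s}$. Finally, \eqref{heis} gives $z^{-s}K\subseteq K$, so $S$ is a semigroup.
\end{proof}

\section{Infinitesimal Deformations}

In this section $(R,\m)$ is an Artinian local ring with residue field $k$. We fix a polynomial solution $\tau\in\Lambda_R$ of (L) and (T) whose reduction $\sigma\in\Lambda_k$ is homogeneous and non-zero. The objects $S$, $B$, $\n$, $W$ of \S3 are those of $\sigma$, while $H_m$ and $Q_n$ are those of $\tau$. The integer $M$ is taken so large that $\tau\in R[h_1,\dots,h_M]$. A polynomial or power series over $R$ with non-zero reduction is not a zero divisor, as one sees by filtering $R$ by the powers of $\m$.

\subsection{Persistence of the stationary flows}

Put $Q_{-1}=\tau^2$, and let $\mathcal G$ consist of $-1$ and the $g$ gaps. The reductions of the $Q_a$, $a\in\mathcal G$, are non-zero and have distinct weights. These $Q_a$ are therefore part of a basis of $\Lambda_R$.

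\begin{lem}\label{persist}
For each positive $s\in S$ there are unique $c_{s,a}\in R$, $a\in\mathcal G$, with $Q_s+\sum_{a\in\mathcal G}c_{s,a}Q_a=0$. They belong to $\m$.
\end{lem}

\begin{proof}
As $Q_s$ reduces to zero, only existence needs proof, and we may assume $s\leq M$. Take indeterminates $w_0,w_2,\dots,w_{g+1}$ and set:
$${\mathcal E}=H_1+\sum_{m\neq1}w_mH_m$$
As a polynomial in $v$ and $w$, it has no constant term, and its linear part is:
\begin{equation}\label{linear}
w_0Q_{-1}-\sum_{n=1}^Mv_nQ_n+\sum_{m=2}^{g+1}w_mH_m(t,0)
\end{equation}
Choose $R$-linear forms $\alpha_a$ on $\Lambda_R$ dual to the $Q_a$, $a\in\mathcal G$. They act on the variable $t$. Define:
$$A=R[[v_1,\dots,v_M,w_0,w_2,\dots,w_{g+1}]]\big/\big(\alpha_a({\mathcal E})\mid a\in{\mathcal G}\big)$$
By \eqref{linear} and the implicit function theorem, $A$ is the power series ring over $R$ in $w_2,\dots,w_{g+1}$ and the $v_n$ with $n\in S$. By \eqref{relB} there is a homomorphism from $A\otimes k$ to the $\n$-adic completion $\widehat B$, sending $w_0$ to $0$ and the other variables to the elements of the same name. By Lemma \ref{count} and Theorem \ref{homog}(1), it is an isomorphism. In particular $k[v]$ injects into $A\otimes k$.

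Let $D\in R[v]$ be the determinant of $\big(\alpha_a(H_m)\big)_{a\in{\mathcal G},\,m\neq1}$. We claim that its reduction is non-zero. Otherwise the reduced matrix kills a non-zero vector $(\eta_m)$ with entries in $k[v]$. The derivation $\sum\eta_m\,\partial/\partial w_m$ then kills the reduced $\alpha_a({\mathcal E})$, so it induces a derivation of $\widehat B$ which vanishes on $k[v]$. In the domain $\widehat B$ each $w_m$ is a quotient of elements of $k[v]$, so the derivation kills $w_m$. This means $\eta_m=0$ for all $m$, a contradiction. Hence $D$ is not a zero divisor in $A$.

Now let $\alpha$ be any linear form on $\Lambda_R$. Consider the square matrix of size $g+2$ with rows $(\alpha(H_m))_m$ and $(\alpha_a(H_m))_m$, where $0\leq m\leq g+1$. By \eqref{relation} it kills a vector whose last entry is $\tau(v)$, so its determinant is zero. Add to the column $m=1$ the other columns, multiplied by the $w_m$. Over $A$ this column becomes $(\alpha({\mathcal E}),0,\dots,0)$, and so $D\,\alpha({\mathcal E})=0$. Therefore ${\mathcal E}=0$ in $\Lambda_R\otimes A$. By \eqref{linear}, the coefficient of the free variable $v_s$ in this identity is the required relation.
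\end{proof}

\subsection{Construction of the algebra}

\begin{prop}\label{eigen}
Assume $g\geq1$. For each positive $s\in S$ there is a Laurent polynomial:
\begin{equation}\label{form}
f_s=z^{-s}+\sum_{a\in\Z-S}c_{s,a}z^{-a},\qquad c_{s,a}\in\m
\end{equation}
such that $J(f_s)\tau\in R\tau$.
\end{prop}

\begin{proof}
We use induction on the length of $R$. For $R=k$ this is Theorem \ref{homog}(1). Otherwise choose $0\neq\eps\in\m$ with $\m\eps=0$, and assume the result over $R/\eps R$. In this proof $s$ and $s'$ denote positive elements of $S$.

\smallskip
\emph{Step 1: the error terms.} For any $f_s$ of the form \eqref{form}, one has:
$$\tau\,\partial_1\big(J(f_s)\tau\big)-\partial_1\tau\cdot J(f_s)\tau=Q_s+\sum_{a\in\mathcal G}c_{s,a}Q_a$$
For the polynomials given over $R/\eps R$ the left side vanishes. By uniqueness, their coefficients with $a\in\mathcal G$ are the reductions of those in Lemma \ref{persist}. We may therefore lift them to polynomials $f_s$ over $R$ for which both sides vanish. Write $J(f_s)\tau=b_s\tau+\eps\rho_s$, with $b_s\in R$ and $\rho_s\in\Lambda_k$. Then $\partial_1(\rho_s/\sigma)=0$, and Theorem \ref{homog}(3) gives:
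\begin{equation}\label{error}
J(f_s)\tau=(b_s+\eps G_s)\tau,\qquad G_s\in\Lambda_k,\quad\partial_1G_s=0
\end{equation}
For $s>M$ we take $f_s=z^{-s}$ and $b_s=G_s=0$. Put:
$$\Delta_s=G_s(t-[z])-G_s(t)$$
It suffices to prove that $\Delta_s\in k[z]$. Indeed, \eqref{affine} then gives $G_s=\beta_0+\sum\beta_np_n$, and $f_s-\eps\sum_{n>0}\beta_nz^n$ has the required property.

We write $J(f_s)=D_s+P_s$, where $D_s$ is an invariant derivation and $P_s$ is a combination of the $p_n$.

\smallskip
\emph{Step 2: the coefficients $\cf j\Delta_s$ are constant for $j\leq g+1$.} Apply to (T) the derivation $D_s$ in the variable $t$ minus the same derivation in $t'$. This difference kills $\tau(t+t'-[z])$. By \eqref{error}, it multiplies the product in (T) by:
$$P_s(t')-P_s(t)+\eps\big(G_s(t+[z])-G_s(t'+[z])\big)$$
The part which does not depend on $z$ contributes nothing, by (T). The coefficient of $z$ is zero, since $\partial_1G_s=0$. Writing $v$ for $t'$, we get:
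$$\cf{g+1}\ \Xi\cdot\sigma(t+[z])\,\sigma(v+[z])\,\sigma(t+v-[z])=0$$
where $\Xi=\sum_{j\geq2}\big(h_j^\perp G_s(t)-h_j^\perp G_s(v)\big)z^j$. Divide by $(h_g^\perp\sigma)(v)$, and enlarge $M$ if necessary. In $\Lambda_k\otimes B$ we obtain:
$$\sum_{m=2}^{g+1}w_m\,\cf m\big(\Xi\cdot\sigma(t+[z])\,\sigma(t+v-[z])\big)=0$$
The $w_m$ are independent modulo $\n^2$, so the factor of each $w_m$ vanishes at $v=0$. Hence $\Xi|_{v=0}$ is divisible by $z^{g+2}$. Thus $h_j^\perp G_s$ is constant for $1\leq j\leq g+1$. The same holds for $e_j^\perp G_s$, because $e_j$ is a polynomial in $h_1,\dots,h_j$ without constant term.

\smallskip
\emph{Step 3: a cocycle condition.} The following computation is a form of the ``central system'' of \cite{FMP}. Consider the $\Lambda_R$-module:
$${\mathcal N}=\{\phi\in\Lambda_R[z^{\pm1}]\mid\res\phi\,\Psi^*=0\}$$
By (L) it contains $1$. Put $\tilde f_s=f_s+\eps\Delta_s$ and $\tilde f_0=f_0=1$. From \eqref{error}:
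$$D_s\Psi^*=\big(\tilde f_s+b_s-P_s(t)+\eps G_s(t)\big)\Psi^*$$
So $\mathcal N$ is stable under $D_s+\tilde f_s$. It therefore contains $\tilde f_s$ and $\tilde f_s\tilde f_{s'}+\eps\,\partial_s\Delta_{s'}$.

The $f_u$ ($u\in S$) and the $z^{-a}$ ($a\in\Z-S$) form a basis of $R[z^{\pm1}]$. Write $f_sf_{s'}=\sum_uc_uf_u+r$, where $r$ is a combination of these $z^{-a}$. Since $S$ is a semigroup, $c_{s+s'}\equiv1$ and the other $c_u$ vanish modulo $\m$. Subtracting $\sum c_u\tilde f_u$, we find that $r+\eps\,\Theta_{s,s'}\in\mathcal N$, where:
$$\Theta_{s,s'}=z^{-s}\Delta_{s'}+z^{-s'}\Delta_s-\Delta_{s+s'}+\partial_s\Delta_{s'}$$
Modulo $\eps$, we have $r\wedge\tau=0$ and $f_u\wedge\tau=0$. Lemma \ref{decomp} over $R/\eps R$ shows that $r=\eps r_0$ with $r_0\in k[z^{\pm1}]$. The coefficients of $r_0+\Theta_{s,s'}$ lie in $\C$, so this Laurent polynomial belongs to $W$. By Theorem \ref{homog}(2):
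\begin{equation}\label{cocycle}
\cf{-a}\Theta_{s,s'}\in k\qquad\text{for all }a\in\Z-S
\end{equation}

\smallskip
\emph{Step 4: the cocycle vanishes.} Suppose that some coefficient of some $\Delta_s$ is not constant. Only finitely many $\Delta_s$ are non-zero, so there is a largest weight $\nu>0$ occurring in their coefficients. For an integer $n$, let $\delta_s$ be the component of weight $\nu$ of $\cf{n-s}\Delta_s$. Fix $n$ such that the $\delta_s$ are not all zero. Since $\partial_s$ lowers weights, Step 2 and \eqref{cocycle} give:
\begin{enumerate}
\item[(a)] $\delta_s=0$ if $n-s\leq g+1$;
\item[(b)] $\delta_s+\delta_{s'}=\delta_{s+s'}$ if $s+s'-n\notin S$.
\end{enumerate}
Let $\gamma$ be the largest gap and $s_0$ the least positive element of $S$, so that $s_0\leq g+1$. Let $s$ be minimal with $\delta_s\neq0$. By (a), $s<n$. Then $s'=n-s+\gamma$ is larger than $\gamma$ and lies in $S$. We have $s+s'-n=\gamma\notin S$, and $\delta_{s+s'}=0$ by (a). So (b) gives $\delta_{s'}\neq0$, and (a) gives $s-\gamma=n-s'\geq g+2$. It follows that $s-s_0>\gamma$. Thus $s_0$ and $s-s_0$ are positive elements of $S$ smaller than $s$. As $s-n<0$, (b) yields $\delta_s=\delta_{s_0}+\delta_{s-s_0}=0$, a contradiction.
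\end{proof}

\begin{thm}\label{artin}
For every $g\geq0$, the polynomial $\tau$ is the $\tau$-function of a point of $\M(R)$.
\end{thm}

\begin{proof}
Let $K$ be as in Lemma \ref{decomp}. By (L), $1\in K$. If $g\geq1$, Proposition \ref{eigen} and \eqref{heis} give $f_sK\subseteq K$, and in particular $f_s\in K$. By Lemma \ref{decomp}, $\tau$ is the $\tau$-function of $K$, and $K$ is spanned by $1$ and the $f_s$. Hence $K$ is an algebra.

If $g=0$, then $\sigma$ is constant and $\tau$ is a unit of $\Lambda_R$. Equation (T) says that $\partial_1\tau/\tau$ is additive. By \eqref{affine} there is $f\equiv z^{-1}$ modulo $\m$ with $J(f)\tau\in R\tau$. So $K$ contains all the powers of $f$, and Lemma \ref{decomp} shows that $\tau$ is the $\tau$-function of $R[f]$.
\end{proof}

\section{The Two Equations of the Moduli Space}

We now degenerate an arbitrary solution to its term of lowest weight. For curves this is Pinkham's degeneration to a monomial curve (\cite{Pi}; see also \cite{Po}, and \cite{N} for the leading terms of their $\tau$-functions).

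\begin{thm}\label{main}
Let $R$ be a Noetherian ring, $g\geq0$, and $\tau\in\widehat\Lambda_R$ a unimodular series. The following conditions are equivalent:
\begin{enumerate}
\item $\tau$ is the $\tau$-function of a point of $\M(R)$;
\item $\tau$ satisfies the linear equation {\rm(L)} and the trilinear equation {\rm(T)}.
\end{enumerate}
In particular, {\rm(L)} and {\rm(T)} imply the KP hierarchy and the whole trilinear hierarchy.
\end{thm}

\begin{proof}
We saw in \S2 that (1) implies (2). Assume (2), and let $\mathcal P$ be the coefficient of one monomial in (KP) or (TH). It is a quadratic or cubic form over $\Z$ in finitely many $\Omega_\lambda$, and all its terms have the same weight, if $\Omega_\lambda$ is given weight $|\lambda|$. We must show that ${\mathcal P}(\tau)=0$. By Krull's intersection theorem, $R$ embeds in the product of its Artinian local quotients. So we may assume that $R$ is Artinian and local, with residue field $k$.

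Let $d$ be the lowest weight occurring in the reduction of $\tau$. The $\Omega_\lambda$ with $|\lambda|<d$ are nilpotent. Let $A\subset R[q^{\pm1}]$ be the $R[q]$-algebra generated by the finitely many elements $q^{|\lambda|-d}\Omega_\lambda$ with $|\lambda|<d$. It is finite over $R[q]$, so $A\subseteq q^{-e}R[q]$ for some $e$. The series:
$$\tau_q=\sum_\lambda q^{|\lambda|-d}\,\Omega_\lambda\chi_\lambda\in\widehat\Lambda_A$$
satisfies (L) and (T), since these equations respect the weight. Moreover ${\mathcal P}(\tau_q)=q^w{\mathcal P}(\tau)$ for some integer $w$.

For $n\geq1$, the ring $A/q^nA$ is generated over $R$ by finitely many nilpotent elements and maps onto $k$. It is therefore Artinian and local. Over it, $\tau_q$ is a polynomial whose reduction is non-zero and homogeneous of weight $d$. By Theorem \ref{artin}:
$$q^w{\mathcal P}(\tau)\in q^nA\subseteq q^{n-e}R[q]$$
Taking $n>w+e$, we conclude that ${\mathcal P}(\tau)=0$.
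\end{proof}

\begin{rem}
Let $Z\subset{\mathbb P}^\infty$ be the closed subscheme defined over $\Z$ by (L) and (T). The theorem says that $Z$ and $\M$ have the same points with values in every locally Noetherian scheme. On the chart $\Omega_{(g)}\neq0$, which corresponds to $h^0(C,{\mathcal O}_C(gp))=1$, they coincide as schemes. Indeed, (L) forces $\Omega_\lambda=0$ for $|\lambda|<g$. So for any ring $R$ we may take $d=g$, and $\tau_q$ modulo $q^n$ is a unimodular solution over a finitely generated subring of $R[q]/(q^n)$. Theorem \ref{main} applies to it, and ${\mathcal P}(\tau)=0$ as before. We do not know whether $Z$ and $\M$, which are not Noetherian, coincide as schemes outside this chart.
\end{rem}

Equation (L) cannot be omitted, since (T) is preserved when $\tau$ is multiplied by any series in $p_{g+2},p_{g+3},\dots$. If one keeps the KP hierarchy in place of (L), then (T) still produces a curve.

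\begin{thm}\label{kponly}
Let $k$ be a field and $U$ a rational point of $\gr^{1-g}(V)$. Its $\tau$-function satisfies {\rm(T)} if and only if $uU$ is closed under multiplication for some $u\in1+z^{g+2}k[[z]]$.
\end{thm}

\begin{proof}
The second condition means that $\res u\,\Psi(t)\Psi(t')\Psi^*(t'')=0$. For $t''=t+t'$ the factor $u$ drops out and we get (T).

Conversely, assume (T). Let $\mathbb K$ be the field of fractions of the ring of series in $t$ and $t'$. Put:
\begin{gather*}
\varphi_1(v)=E(v,z)^{-1}\tau(t+v+[z]),\qquad\varphi_2(v)=E(v,z)^{-1}\tau(t'+v+[z]),\\
\varphi_3(v)=E(v,z)\,\tau(t+t'+v-[z])
\end{gather*}
Let $U_i\subset{\mathbb K}((z))$ be the span of the coefficients of $\varphi_i$ as a series in $v$. A coefficient of weight $n$ has a pole of order at most $n$, and its term in $z^{-n}$ is that of $E(v,z)^{\pm1}$ times a fixed non-zero element of $\mathbb K$. So $U_i$ has elements of every order $\leq0$. By (KP), $U_i$ is orthogonal for the pairing $\res(z^{-2}ff')$ to another space with this property. Hence it has no non-zero element of positive order. Filtering by the order of the pole, we get:
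$$\operatorname{gr}(U_1\otimes U_2\otimes U_3)={\mathbb K}[\xi_1,\xi_2,\xi_3]$$
where $\xi_i$ stands for $z^{-1}$ in the $i$-th factor.

Let $\pi:U_1\otimes U_2\otimes U_3\to{\mathbb K}((z))$ be the multiplication, and let $N=\pi^{-1}({\mathbb K}[[z]])$. Then $\operatorname{gr}N\subseteq{\mathbb K}+I$, where $I=(\xi_1-\xi_3,\xi_2-\xi_3)$. Let $N'\subseteq N$ be the span of the coefficients of $\varphi_1(v)\otimes\varphi_2(v')\otimes\varphi_3(v+v')$. Substituting $v=\sum[x_i]$ and $v'=\sum[y_j]$, we see that $\operatorname{gr}N'$ contains the coefficients of:
$$\prod_i\frac{1-x_i\xi_1}{1-x_i\xi_3}\ \prod_j\frac{1-y_j\xi_2}{1-y_j\xi_3}$$
These include $1$ and all $(\xi_3-\xi_1)^a(\xi_3-\xi_2)^b\xi_3^c$ with $a+b>0$, which span ${\mathbb K}+I$. Hence $N'=N$.

By (T), the linear form $\cf{g+1}$ vanishes on $\pi(N')=\operatorname{Im}\pi\cap{\mathbb K}[[z]]$. So it extends from ${\mathbb K}[[z]]$ to a linear form on ${\mathbb K}((z))$ which kills $\operatorname{Im}\pi$. This extension is $f\mapsto\cf{g+1}uf$ for some $u\in1+z^{g+2}{\mathbb K}[[z]]$. Thus:
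$$\cf{g+1}\,u\,E(y,z)\,\tau(t+v+[z])\,\tau(t'+v'+[z])\,\tau(t+t'+v+v'+y-[z])=0$$
The coefficients of $h_1(y),h_2(y),\dots$ in this identity determine those of $u$ recursively, as functions of $t+v$ and $t'+v'$. Since $u$ does not depend on $v$ and $v'$, it has coefficients in $k$. The identity is then the required one.
\end{proof}

In the situation of Theorem \ref{kponly}, $k+uU$ is an algebra. So $uU$ is either a point of $\M$, or the ideal of a rational point in the ring of a pointed curve of genus $g-1$.

Finally, the degree of (T) cannot be lowered.

\begin{prop}\label{trisecant}
Let $k$ be algebraically closed and $g\geq1$. Then $\M(k)$ is not the zero set in $\gr^{1-g}(V)$ of any family of linear and quadratic forms in the Pl\"ucker coordinates.
\end{prop}

\begin{proof}
Put $x=z^{-1}$ and $A=k+x^gk[x]$. Choose distinct non-zero $x_1,x_2,x_3\in k$. Evaluation at these points maps $A$ onto $k^3$. The subspaces:
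$$U_c=\Big\{f\in A\ \Big|\ \sum c_if(x_i)=0\Big\},\qquad c\neq0,\quad c_1+c_2+c_3=0$$
form a line of ${\mathbb P}^\infty$ contained in $\gr^{1-g}(V)$. Since $k^3$ has exactly three unital subalgebras of dimension two, this line meets $\M$ in exactly three points. A form of degree at most two which vanishes on $\M$ therefore vanishes on the whole line.
\end{proof}

\end{document}
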